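# Self-dual MDS codes over fields of linear size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for every prime power q ≡ 1 (mod 4) there is a Euclidean self-dual MDS code over 𝔽_q of every even length n ≤ q/25. This is optimal up to the constant. The previous range was n = o(q^{1/4}). For large odd squares q we obtain every even length up to q − 11q^{3/4}, so the proportion of realized lengths tends to 1. For q ≡ 3 (mod 4) we obtain every admissible length up to √q/2. The main step is a theorem about arbitrary graphs: for even n, every graph on at least 25n vertices has an induced subgraph on exactly n vertices whose degrees all have the same parity.

## 1. Introduction

An [n,k] linear code C over 𝔽_q is *MDS* if its minimum distance is n−k+1. Its *hull* is C ∩ C^⊥, taken with respect to the standard inner product. The code is *self-dual* if C = C^⊥.

For which lengths does a self-dual MDS code over 𝔽_q exist? For even q, Grassl and Gulliver [5] obtained every even n ≤ q. For odd q the problem has remained open [7, 10]. Two conditions are necessary:

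- The length must be *admissible*: n is even, and 4 | n if q ≡ 3 (mod 4) [14].
- The classical bound n ≤ q+k−1 for MDS codes with k ≥ 2 forces q > n/2 when n ≥ 4.

From now on q is odd.

### Previous results

**General fields.** Jin and Xing [6] proved existence for q ≡ 1 (mod 4) and q ≥ 4ⁿn². The best general range we know of is due to Li and Zhou [7], who obtained the admissible lengths n = o(q^{1/4}). For q ≡ 1 (mod 4) they also used Gallai's theorem to obtain evaluation sets whose size lies somewhere in [αq/2, αq]. That argument does not prescribe the length. Upper bounds on the number of evaluation sets for q ≡ 3 (mod 4) appear in [18]. Algebraic constructions give special lengths, such as q+1 and lengths tied to divisors of q−1. See Liu [10] for a recent account.

**Square fields.** If q is a square, all even n ≤ 2√q occur (see the table in [17]). A series of constructions has raised the reported proportion of even lengths n ≤ q+1 that are realized: 25% [3], 34% [4], 57% [17], and over 85% [13].

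### New results

**Theorem 1.** Let q ≡ 1 (mod 4). For every positive even n ≤ q/25 there is a self-dual MDS code of length n over 𝔽_q.

Since q > n/2 is necessary, this determines the field size needed for length n, among all fields with q ≡ 1 (mod 4), to within a factor of 50.

**Theorem 2.** Let q be an odd square. There is a self-dual MDS code over 𝔽_q of every even length n with

$$11q^{3/4}\le n\le q-11q^{3/4}.$$

Consequently, if q ≥ 275⁴, every positive even n ≤ q − 11q^{3/4} occurs.

Thus a proportion 1 − O(q^{−1/4}) of the even lengths up to q+1 is realized. This is an asymptotic improvement. For small squares the earlier constructions give more lengths.

**Theorem 3.** Let q ≡ 3 (mod 4). For every positive n ≤ √q/2 divisible by 4 there is a self-dual MDS code of length n over 𝔽_q.

Theorem 1 follows from the next statement, which involves no arithmetic.

**Theorem 4.** Let n ≥ 2 be even, and let G be a graph on N ≥ 25n vertices. At least $3\cdot2^{-n}\binom Nn$ of the n-subsets of vertices induce a subgraph whose degrees all have the same parity.

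### Method

Our setup resembles the one that Luo, Ezerman and Ling [11] used for Hermitian hulls and quantum codes: control the hull by choosing the coordinates on which a code is punctured or shortened. In [11, §III-A] a full-length Reed–Solomon code is restricted to the support of a word in a variant of Rains's puncture code [15], and then rescaled.

In the Hermitian setting the rescaling is always possible, because every element of the base field is a norm. In the Euclidean setting the entries of the word must be squares, so the support has to be chosen with care.

We count the suitable supports by a character expansion. Estimating its terms by Weil's bound, as in [7], cannot reach lengths far beyond √q. Our main observation is that for q ≡ 1 (mod 4) no upper bounds are needed. Every term is an average of values of a Krawtchouk polynomial of even degree, and such values are never very negative. This is a form of the even-moment positivity familiar from Sidelnikov's inequality [16].

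## 2. Good sets

Let η be the quadratic character of 𝔽_q, with η(0) = 0. For a ∈ A ⊆ 𝔽_q put

$$\Delta_A(a)=\prod_{y\in A\setminus\{a\}}(a-y).$$

Call A *good* if η(Δ_A(a)) is the same for all a ∈ A. The following criterion is due to Jin and Xing [6]. We give the proof in puncture-code form.

**Lemma 5.** A good set of size n = 2k gives a self-dual MDS code of length n.

*Proof.* The Euclidean puncture code of the k-dimensional Reed–Solomon code consists of the vectors (λ_a)_{a∈𝔽_q} such that

$$\sum_a\lambda_a f(a)g(a)=0\qquad\text{whenever }\deg f,\deg g<k.$$

By Lagrange interpolation, $\sum_{a\in A}h(a)/\Delta_A(a)=0$ whenever deg h ≤ n−2. Fix a₀ ∈ A. The vector with λ_a = Δ_A(a₀)/Δ_A(a) on A, and zero elsewhere, therefore lies in the puncture code.

Since A is good, λ_a = v_a² with v_a ∈ 𝔽_q^* for each a ∈ A. The generalized Reed–Solomon code

$$\{(v_af(a))_{a\in A}:\deg f<k\}$$

is MDS and self-orthogonal, and it has dimension n/2. ∎

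We count good sets in a more general setting. Let V be a set of size N and let ε ∈ {±1}. Suppose that signs χ(x,y) ∈ {±1} are given for all distinct x, y ∈ V, with χ(y,x) = εχ(x,y). For x ∈ A ⊆ V put

$$s_A(x)=\prod_{y\in A\setminus\{x\}}\chi(x,y),$$

and call A good if s_A is constant. There are two cases of interest.

- For V = 𝔽_q, take χ(x,y) = η(x−y) and ε = η(−1). This recovers the definition above.
- For a graph, take χ = −1 on edges, χ = 1 on non-edges, and ε = 1. Then A is good exactly when all degrees in the subgraph induced by A have the same parity.

Fix an even n with 2 ≤ n ≤ N. For disjoint B, C ⊆ V write

$$\chi(B,C)=\prod_{x\in B}\prod_{y\in C}\chi(x,y).$$

Let m_b be the average of χ(B,C) over all disjoint pairs with |B| = b and |C| = n−b. Then m₀ = m_n = 1. For even b we have χ(B,C) = χ(C,B), and hence m_b = m_{n−b}.

**Lemma 6.** The number of good n-subsets of V is

$$2^{1-n}\binom Nn\sum_{b\text{ even}}\varepsilon^{b/2}\binom nb m_b. \tag{1}$$

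*Proof.* For an n-set A,

$$\sum_{\substack{B\subseteq A\\ |B|\text{ even}}}\ \prod_{x\in B}s_A(x)
=\frac12\prod_{x\in A}(1+s_A(x))+\frac12\prod_{x\in A}(1-s_A(x)).$$

The right side is 2^{n−1} if A is good and 0 otherwise.

Let |B| = b be even. In the product over x ∈ B, each unordered pair inside B contributes χ(x,y)χ(y,x) = ε. Hence

$$\prod_{x\in B}s_A(x)=\varepsilon^{\binom b2}\chi(B,A\setminus B)=\varepsilon^{b/2}\chi(B,A\setminus B).$$

Now sum over A. The pairs (B, A∖B) with |B| = b run over all $\binom Nn\binom nb$ disjoint pairs of sizes b and n−b. ∎

## 3. Even Krawtchouk polynomials are almost nonnegative

The next lemma uses the standard three-term recurrence for Krawtchouk polynomials [12, Ch. 5].

**Lemma 7.** Let t₁,…,t_M ∈ {±1} have sum σ, and let c be even with 2 ≤ c ≤ M/2. Let E be the average of ∏_{i∈I} t_i over all c-subsets I of {1,…,M}. Then at least one of the following holds:

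$$\text{(i)}\quad |E|\le\left(\frac{3c}{M}\right)^{c/2},
\qquad\qquad
\text{(ii)}\quad 0\le E\le\left(\frac{\sigma^2}{M(M-c+1)}\right)^{c/2}.$$

In particular, E ≥ −(3c/M)^{c/2} for every choice of signs.

*Proof.* Let e_j be the j-th elementary symmetric polynomial in the t_i. Since t_i² = 1,

$$\sigma e_j=(j+1)e_{j+1}+(M-j+1)e_{j-1}.$$

Put P_j = j!·e_j and a_j = j(M−j+1). Then

$$P_0=1,\qquad P_1=\sigma,\qquad P_{j+1}=\sigma P_j-a_jP_{j-1}.$$

Therefore P_c = det(σI − J), where J is the symmetric tridiagonal c×c matrix with zero diagonal and off-diagonal entries $\sqrt{a_1},\dots,\sqrt{a_{c-1}}$.

Conjugation by diag(1,−1,1,…) sends J to −J. Since c is even, the eigenvalues of J can be listed as real numbers ±θ₁,…,±θ_{c/2}. Thus

$$P_c=\prod_{i=1}^{c/2}(\sigma^2-\theta_i^2). \tag{2}$$

Put a = a_{c−1} = (c−1)(M−c+2). Since c ≤ M/2, we have

$$j(M-c+2)\le a_j\le a\qquad(1\le j\le c-1). \tag{3}$$

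The row sums of J are at most 2√a, so θ_i² ≤ 4a. Let μ be the mean of the numbers θ_i². Computing the trace of J² gives $\mu=\frac2c\sum_{j=1}^{c-1}a_j$. By (3), a ≤ μ ≤ 2a.

If σ² ≥ 4a, then (2) gives 0 ≤ P_c ≤ σ^c.

Suppose instead that σ² < 4a. The function

$$\phi(u)=\frac2c\sum_{i=1}^{c/2}|u-\theta_i^2|$$

is convex, with φ(0) = μ ≤ 2a and φ(4a) = 4a − μ ≤ 3a. Hence φ(σ²) ≤ 3a. The arithmetic–geometric mean inequality applied to (2) gives |P_c| ≤ (3a)^{c/2}.

Finally, $E=P_c/\prod_{j=0}^{c-1}(M-j)$. Pair the factor indexed by j with the factor indexed by c−1−j. Their product is

$$(M-j)(M-c+1+j)=M(M-c+1)+j(c-1-j),$$

so the denominator is at least (M(M−c+1))^{c/2}. The case σ² ≥ 4a now gives (ii). The other case gives (i), because 2c ≤ M+2 implies a ≤ c(M−c+1). ∎

## 4. Proofs of Theorems 4, 1 and 3

Keep the notation of Section 2. Let b be even with 2 ≤ b ≤ n/2, and put c = n−b and M = N−b. Fix a b-set B, and for y ∈ V∖B put

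$$t_y=\prod_{x\in B}\chi(x,y).$$

The average of χ(B,C) over the c-subsets C of V∖B is the quantity E of Lemma 7 for these M signs. Denote it by E_B. Then m_b is the average of E_B over B.

If N ≥ 25n, then M ≥ 24n ≥ 2c. Writing z = c/n ∈ [1/2, 1], we obtain

$$\left(\frac{3c}M\right)^{c/2}\le\left(\frac z8\right)^{zn/2}\le\left(\frac1{16}\right)^{n/4}=2^{-n}. \tag{4}$$

The second inequality holds because z·ln(z/8) is decreasing on [1/2, 1].

**Proof of Theorem 4.** Here ε = 1. By Lemma 7 and (4), m_b ≥ −2^{−n} for even b with 2 ≤ b ≤ n/2. Since m_b = m_{n−b}, the same bound holds for every even b with 0 < b < n. Therefore

$$\sum_{b\text{ even}}\binom nb m_b\ \ge\ 2-2^{n-1}\cdot2^{-n}=\frac32 .$$

By (1), there are at least $3\cdot2^{-n}\binom Nn$ good n-sets. ∎

**Proof of Theorem 1.** Since η(−1) = 1, joining x and y whenever x−y is a nonsquare defines a graph on 𝔽_q. Its sign function is χ(x,y) = η(x−y). Theorem 4 gives a good n-set, and Lemma 5 gives the code. ∎

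For Theorem 3 we use Weil's bound [8, Theorem 5.41]: if f ∈ 𝔽_q[x] is monic and squarefree of degree d ≥ 1, then

$$\Big|\sum_{y\in\mathbb F_q}\eta(f(y))\Big|\le(d-1)\sqrt q. \tag{5}$$

**Proof of Theorem 3.** Here V = 𝔽_q, ε = −1 and q ≥ 4n². Since 4 | n, the terms b = 0 and b = n each contribute 1 to the sum in (1).

Let b be even with 2 ≤ b ≤ n/2, and let B be a b-set. By (5), the sum σ of the t_y satisfies |σ| ≤ (n/2−1)√q. Also

$$M(M-c+1)\ge(q-n)^2\ge q(q-2n)\ge4q(n-2)^2.$$

Hence σ²/(M(M−c+1)) ≤ 1/16. Since n/2 ≤ c ≤ M/2, Lemma 7 gives

$$|E_B|\le\max\{(3c/M)^{c/2},\ 2^{-n}\}.$$

If n ≥ 8, then q ≥ 4n² ≥ 25n. By (4) and symmetry, |m_b| ≤ 2^{−n} for all even b with 0 < b < n. The sum in (1) is therefore at least 3/2.

If n = 4, the sum is 2 − 6m₂. Here M ≥ 62, so |m₂| ≤ 6/62 and the sum is again positive.

In both cases a good n-set exists, and Lemma 5 applies. ∎

## 5. Square fields: proof of Theorem 2

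Write q = r². We may assume r ≥ 484, since otherwise the interval in the theorem is empty. Regard 𝔽_q as a plane over 𝔽_r.

We take symmetric differences of lines. Symmetric differences of other structured evaluation sets were used in [2], and the parity property in Step 1 is familiar from generalized quadratic residue codes [9]. The new point is that three parallel classes allow exact control of the size.

### Step 1: lines that produce good sets

Call S ⊆ 𝔽_q *neutral* if, for every x ∈ 𝔽_q, the number of y ∈ S with η(x−y) = −1 is even. A neutral set S is good, since η(Δ_S(x)) = 1 for all x ∈ S. Symmetric differences of neutral sets are neutral.

Every element of 𝔽_r^* is a square in 𝔽_q. Hence η is well defined on the r+1 directions 𝔽_q^*/𝔽_r^*, and exactly half of them are nonsquare. Let L be a line with direction δ, and count the y ∈ L with η(x−y) = −1.

- If x ∈ L, the count is 0 or r−1, which is even.
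- If x ∉ L, the direction of x−y takes each value other than δ exactly once. The count is (r+1)/2 if δ is square, and (r−1)/2 if δ is nonsquare.

One of (r+1)/2 and (r−1)/2 is even. So there are (r+1)/2 directions in which all lines are neutral.

Choose three of these directions. In suitable 𝔽_r-linear coordinates (u,v), their lines are u = const, v = const and u+v = const. For any X, Y, Z ⊆ 𝔽_r, the symmetric difference

$$A=\{u\in X\}\ \triangle\ \{v\in Y\}\ \triangle\ \{u+v\in Z\}$$

is therefore neutral. By inclusion–exclusion,

$$|A|=r(|X|+|Y|+|Z|)-2(|X||Y|+|X||Z|+|Y||Z|)+4\sum_{u\in X}\rho(u), \tag{6}$$

where ρ(u) is the number of pairs (y,z) ∈ Y×Z with z−y = u.

### Step 2: prescribing the last term

Let p be the characteristic. Choose j ≥ 0 with p^j ≤ √r < p^{j+1}, and put

$$h=\lceil\sqrt r/p^j\rceil\le p,\qquad m=hp^j.$$

Then √r ≤ m < 2√r. Let H be an additive subgroup of 𝔽_r of order p^j, choose e ∈ 𝔽_r∖H, and set

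$$W=H+\{0,e,\dots,(h-1)e\}.$$

We have |W| = m, |W−W| < 2m and |W+W−W| < 3m < r. Choose y₀ ∉ W+W−W. Then y₀ ∉ W, and W−y₀ is disjoint from W−W. Take

$$Y=W\cup\{y_0\},\qquad Z=W.$$

With these choices:

- ρ = 1 on the m elements of W−y₀;
- ρ ≤ m on W−W, and its values there sum to m²;
- ρ = 0 outside D = (W−y₀) ∪ (W−W), and |D| < 3m.

**Claim.** For all integers x and τ with 3m ≤ x ≤ r−3m and 0 ≤ τ ≤ m², there is a set X ⊆ 𝔽_r with |X| = x and ∑_{u∈X} ρ(u) = τ.

To see this, take elements of W−W in a fixed order, stopping when none remain or when the next would make the sum exceed τ. The remaining deficit is less than m, and we fill it with elements of W−y₀. So far we have used fewer than 3m ≤ x elements. There are more than r−3m ≥ x elements outside D, so we can add such elements until the size is x without changing the sum. This proves the claim.

By (6), for all such x and τ there is a good set of size w(x) + 4τ, where

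$$w(x)=gx+(2m+1)r-2m(m+1),\qquad g=r-4m-2.$$

Note that g is odd and 0 < g < r ≤ m².

### Step 3: reaching every length

Since m < 2√r,

$$w(3m+3)\le(5m+4)r\le11r^{3/2},$$

$$w(r-3m)=r^2-(5m+1)r+10m^2+4m>r^2-11r^{3/2}.$$

Let n be even with 11r^{3/2} ≤ n ≤ r² − 11r^{3/2}. Let x₀ be the largest integer with w(x₀) ≤ n. Then

$$3m+3\le x_0<r-3m,\qquad 0\le n-w(x_0)<g.$$

Since g is odd, some x ∈ {x₀−3, x₀−2, x₀−1, x₀} satisfies w(x) ≡ n (mod 4). For this x, the integer τ = (n−w(x))/4 satisfies 0 ≤ τ < g < m². Step 2 gives a good set of size exactly n, and Lemma 5 gives the code.

Finally, an odd square is 1 modulo 4, and q ≥ 275⁴ implies q/25 ≥ 11q^{3/4}. Theorem 1 then supplies all smaller even lengths. ∎

## 6. MDS codes with prescribed MDS hulls

Puncturing and shortening inside an information set of the hull, as in [11, Theorem 5], extends Theorem 1 to all dimensions and all hull dimensions.

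**Corollary 8.** Let 1 ≤ ℓ ≤ k ≤ n−ℓ. If q ≡ 1 (mod 4) and q ≥ 50(n−ℓ), then there is an [n,k] MDS code over 𝔽_q whose hull is an [n,ℓ] MDS code.

*Proof.* Put K = n−ℓ. By Theorem 1 there is a self-dual [2K, K, K+1] code D. Choose disjoint sets of coordinates S and T with |S| = K−k and |T| = k−ℓ.

Shorten D on S and puncture it on T. The result is an [n,k] MDS code C. Since D is self-dual, C^⊥ is obtained by puncturing D on S and shortening it on T.

A word of C ∩ C^⊥ therefore has two extensions in D, one vanishing on S and one vanishing on T. They differ in at most |S∪T| = K−ℓ positions, so they are equal. Conversely, every word of D vanishing on S∪T restricts to a word of C ∩ C^⊥. Thus the hull is D shortened on S∪T, which is an [n,ℓ] MDS code. ∎

## 7. What remains open

We have settled the order of the required field size for q ≡ 1 (mod 4), and the asymptotic density of lengths for square q. We have not classified all lengths.

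1. For nonsquare q ≡ 1 (mod 4), our results say nothing about n > q/25. The proof of Theorem 1 is also a counting argument and gives no efficient construction.

2. For q ≡ 3 (mod 4) we do not obtain a linear range. The terms with b ≡ 2 (mod 4) enter (1) with a negative sign. The analogue of Theorem 4 for tournaments is false, since a transitive tournament has no good set of size at least 2.

3. The exponent 3/4 in Theorem 2 may not be optimal, but Lemma 5 cannot give an exponent below 1/2. Indeed, let A be good of even size n, and put f(x) = ∏_{y∉A}(x−y). Differentiating x^q − x gives Δ_A(a)f(a) = −1 for a ∈ A, so η(f) is constant on A and zero elsewhere. By (5), n ≤ (q−n−1)√q, which means n ≤ q − √q.
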